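\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{Compatible associative products of the
$\tilde A_{2k-1}$-type and rational matrix functions}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
\baselineskip=15pt
{\bf Abstract}

Odesskii and Sokolov found a family of linear deformations of the
direct sum of $m$ matrix algebras, together with closed formulas for
the isomorphism that trivializes the deformation and for the Lax
operator. We give a short self-contained proof of these results. It
rests on one identity between rational matrix functions, which follows
from Liouville's theorem, and on one expansion in partial fractions.
\end{minipage}

\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

Golubchik and Sokolov showed that compatible Lie brackets give rise to
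integrable models of chiral type \cite{gs1} and to integrable tops
\cite{gs2}. One source of such brackets is a pair of compatible
associative multiplications. Pairs in which one algebra is semi-simple
were described by Odesskii and Sokolov \cite{os1} through
representations of $M$- and $PM$-structures (see also the survey
\cite{sok}). In \cite{os2} the same authors worked out the family
attached to the affine Dynkin diagram $\tilde A_{2k-1}$. The present
paper gives an elementary proof of their main result, Propositions 2
and 3 of \cite{os2}, and of its one-variable version, Proposition 1.

Let us recall the setting. The algebra $(Mat_n)^m$ consists of tuples
$x=(x_1,\dots,x_m)$ of complex $n\times n$ matrices, multiplied
componentwise. Each linear operator $R$ on it determines a second
product
\begin{equation}\label{mult}
x\circ y=R(x)\,y+x\,R(y)-R(xy).
\end{equation}
The two products are called compatible when $xy+\lambda\,x\circ y$ is
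associative for all $\lambda\in\C$. For applications one also needs a
family of operators $S_\lambda$ such that
\begin{equation}\label{dress}
S_\lambda={\bf 1}+\lambda R+O(\lambda^2),\qquad
S_\lambda(x)\,S_\lambda(y)=S_\lambda(xy+\lambda\,x\circ y).
\end{equation}
Given this family, the construction of \cite{gs2} provides the Lax
operator $L=(S_\lambda^{-1})^*(x)$ for the system
\begin{equation}\label{top}
\frac{dx}{dt}=[R(x)+R^*(x),\,x].
\end{equation}
Here adjoints are taken with respect to the form
$\langle x,y\rangle=\sum_\alpha\mbox{trace}\,(x_\alpha y_\alpha)$.

The idea of the proof is visible in the simplest example, $m=1$,
$R(x)=cx$, $x\circ y=xcy$, where (\ref{top}) is the equation
$dx/dt=[c,x^2]$ (see \cite{ms}). Put $f(z)=-1/z$ and
$F_x(z)=(f(z)+c)\,x$. Then
\begin{equation}\label{key}
F_x(z)\,F_y(z)=f(z)\,F_{xy}(z)+F_{x\circ y}(z).
\end{equation}
At a point where $f(z)=1/\lambda$, this says that
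$S_\lambda(x)=\lambda F_x(z)$ has the second property in (\ref{dress}).
We show that (\ref{key}) persists for the whole $\tilde A_{2k-1}$
family, with a function $f$ that has $km$ poles.

In \cite{os2} compatibility is referred to the theory of \cite{os1},
where the associator is expanded and its vanishing is converted into a
system of relations on the coefficients of $R$. The formulas for
$S_\lambda$ and $L$ are stated in \cite{os2} without proof. For $m=1$,
another closed form in terms of idempotents is listed in the Appendix
of \cite{os3}. We are not aware of other derivations. The argument below
uses neither $PM$-structures nor the rigidity of semi-simple algebras,
and no associator is computed.

The closest earlier argument is in \cite{os4}. There two compatible
products of polynomials are defined by decomposing the ordinary product
as $q_1\,(X\circ Y)+q_2\,(X\star Y)$ with fixed polynomials $q_1,q_2$,
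and an elliptic Lie analog is trivialized by evaluation at the roots of
$q_2-uq_1$. Identity (\ref{key}) is a decomposition of this kind, and
the idea is due to that paper. Theorem 1.1 of \cite{os1} is a related
construction. Rational functions equivariant under a cyclic group are
familiar from cyclotomic Gaudin models \cite{vy}, and inverting a Cauchy
matrix by interpolation is classical \cite{sch}. What we add is the
choice of functions, namely equivariant ones with a fixed linear matrix
factor on the left. With this choice $R$ is the finite part of $F_x$ at
its poles, and (\ref{key}) needs almost no calculation.

The theorem is stated and proved in Section 1. In Section 2 we derive the
Lax and zero-curvature representations from it, and Section 3 treats the
case of one matrix variable.

\section{Products and rational functions. Case of $m$ matrix variables.}

Fix $k\ge1$, let $\eps=\exp(2\pi\sqrt{-1}/k)$, and let $T,B\in Mat_n$
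satisfy
$$
B^k={\bf 1},\qquad BT=\eps\,TB .
$$
The index $i$ runs over the residues modulo $k$, and $\alpha,\beta,s$ run
from $1$ to $m$. We denote by $\sum'$ the sum over all
$(i,\beta)\ne(0,\alpha)$. Matrices written in a fraction are polynomials
in $T$ and so commute.

Take nonzero numbers $t_1,\dots,t_m$ and numbers
$\lambda_1,\dots,\lambda_m$ such that the $km$ points
$\eps^i\lambda_\beta$ are distinct and none is an eigenvalue of $T$. The
last condition means that the matrices $T^k-\lambda_\beta^k$ are
invertible. No further genericity is needed. Put
\begin{equation}\label{f}
f(z)=\sum_{i,\beta}\frac{\eps^it_\beta}{\eps^i\lambda_\beta-z}
=k\sum_\beta\frac{t_\beta\lambda_\beta^{k-1}}{\lambda_\beta^k-z^k}.
\end{equation}
Since $1/f$ has a simple zero at $\lambda_\alpha$, there is a unique
function $\mu_\alpha=\mu_\alpha(\lambda)$, holomorphic near $\lambda=0$,
with $\mu_\alpha(0)=\lambda_\alpha$ and $f(\mu_\alpha)=1/\lambda$.

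\medskip
{\bf Theorem} (Odesskii and Sokolov \cite{os2}). {\it Define
$R=(R_1,\dots,R_m)$ by
\begin{equation}\label{R}
R_\alpha(x)={\sum}'\,r^i_{\alpha\beta}\,B^{-i}x_\beta B^i
+c_\alpha x_\alpha,
\end{equation}
$$
r^i_{\alpha\beta}=\frac{t_\beta\,(T-\lambda_\alpha)}
{(\eps^i\lambda_\beta-\lambda_\alpha)(\eps^{-i}T-\lambda_\beta)},\qquad
c_\alpha=\frac{t_\alpha}{T-\lambda_\alpha}
-{\sum}'\frac{\eps^it_\beta}{\eps^i\lambda_\beta-\lambda_\alpha}.
$$

{\bf a)} The product (\ref{mult}), that is,
$$
(x\circ y)_\alpha={\sum}'\Big(r^i_{\alpha\beta}B^{-i}x_\beta B^iy_\alpha
+x_\alpha r^i_{\alpha\beta}B^{-i}y_\beta B^i
-r^i_{\alpha\beta}B^{-i}x_\beta y_\beta B^i\Big)
+x_\alpha c_\alpha y_\alpha,
$$
is associative and compatible with the standard one.

{\bf b)} The operator $S_\lambda=(S_1,\dots,S_m)$ with
\begin{equation}\label{S}
S_\alpha(x)=\sum_{i,\beta}\frac{\lambda\,t_\beta\,(T-\mu_\alpha)}
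{(\eps^i\lambda_\beta-\mu_\alpha)(\eps^{-i}T-\lambda_\beta)}\,
B^{-i}x_\beta B^i
\end{equation}
has the properties (\ref{dress}).

{\bf c)} The inverse of $S_\lambda$ and the Lax operator
$L=(S_\lambda^{-1})^*(x)$ have the components
\begin{equation}\label{L}
(S_\lambda^{-1}y)_\alpha=\sum_{i,\beta}Q^i_{\alpha\beta}\,B^{-i}y_\beta B^i,
\qquad
L_\beta=\sum_{i,\alpha}B^ix_\alpha\,Q^i_{\alpha\beta}\,B^{-i},
\end{equation}
where
$$
Q^i_{\alpha\beta}=\frac{1}{\lambda f'(\mu_\beta)}\cdot
\frac{T-\lambda_\alpha}
{(\lambda_\alpha-\eps^i\mu_\beta)(\eps^{-i}T-\mu_\beta)} .
$$
For any $\alpha$, the scalar factor can be written as
\begin{equation}\label{prod}
\frac{1}{\lambda f'(\mu_\beta)}=
-\frac{\prod_s(\lambda_\alpha^k-\mu_s^k)(\mu_\beta^k-\lambda_s^k)}
{k^2\lambda\,t_\alpha\,\lambda_\alpha^{k-1}\mu_\beta^{k-1}
\prod_{s\ne\alpha}(\lambda_\alpha^k-\lambda_s^k)
\prod_{s\ne\beta}(\mu_\beta^k-\mu_s^k)} .
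\end{equation}}

To each $x\in(Mat_n)^m$ we attach two rational matrix functions,
$$
G_x(z)=\sum_{i,\beta}\frac{t_\beta}{\eps^i\lambda_\beta-z}\,
B^{-i}(T-\lambda_\beta)^{-1}x_\beta B^i,\qquad
F_x(z)=(T-z)\,G_x(z).
$$
Since $B^{-1}TB=\eps^{-1}T$, we have
\begin{equation}\label{F}
F_x(z)=\sum_{i,\beta}\frac{t_\beta\,(T-z)}
{(\eps^i\lambda_\beta-z)(\eps^{-i}T-\lambda_\beta)}\,B^{-i}x_\beta B^i .
\end{equation}
A shift of $i$ by one gives the first two of the symmetries
\begin{equation}\label{sym}
f(\eps z)=f(z),\qquad G_x(\eps z)=\eps^{-1}B^{-1}G_x(z)B,\qquad
F_x(\eps z)=B^{-1}F_x(z)B,
\end{equation}
and the third follows from $T-\eps z=\eps B^{-1}(T-z)B$.

\medskip
{\bf Lemma 1.} {\it For fixed $\alpha$, the function
$U_x(z)=F_x(z)-f(z)\,x_\alpha$ is regular at $\lambda_\alpha$, and
$U_x(\lambda_\alpha)=R_\alpha(x)$.}

{\bf Proof.} The term of (\ref{F}) with $(i,\beta)=(0,\alpha)$ is
$$
\frac{t_\alpha}{\lambda_\alpha-z}\,x_\alpha
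+\frac{t_\alpha}{T-\lambda_\alpha}\,x_\alpha .
$$
Its first summand cancels the corresponding term of $f(z)x_\alpha$. All
remaining terms are regular at $\lambda_\alpha$, and setting
$z=\lambda_\alpha$ in them gives (\ref{R}). $\blacksquare$

\medskip
{\bf Lemma 2.} {\it Identity (\ref{key}) holds for all
$x,y\in(Mat_n)^m$.}

{\bf Proof.} Let $E=F_xF_y-fF_{xy}-F_{x\circ y}$. Substituting
$F_x=fx_\alpha+U_x$, and likewise for $y$, $xy$ and $x\circ y$, we get
$$
E=f\cdot\Big(U_x\,y_\alpha+x_\alpha U_y-U_{xy}-(x\circ y)_\alpha\Big)
+U_xU_y-U_{x\circ y}.
$$
By Lemma 1 and (\ref{mult}), the bracket vanishes at $\lambda_\alpha$,
where $f$ has a simple pole. So $E$ is regular at each $\lambda_\alpha$,
and by (\ref{sym}) at each $\eps^i\lambda_\alpha$. Now consider
$$
(T-z)^{-1}E=G_x\,(T-z)\,G_y-f\,G_{xy}-G_{x\circ y}.
$$
The left-hand side is regular at the points $\eps^i\lambda_\alpha$,
because they are not eigenvalues of $T$. The right-hand side is regular at
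all other points and is $O(1/z)$ at infinity. By Liouville's theorem,
$E=0$. $\blacksquare$

\medskip
{\bf Proof of the Theorem.} We take $\lambda\ne0$ small. Then the points
$\eps^i\mu_\beta$ are distinct and are not eigenvalues of $T$.

{\bf b)} By (\ref{F}), formula (\ref{S}) reads
$S_\alpha(x)=\lambda F_x(\mu_\alpha)$. As $\lambda f(\mu_\alpha)=1$,
Lemma 1 gives
$$
S_\alpha(x)=x_\alpha+\lambda\,U_x(\mu_\alpha)
=x_\alpha+\lambda R_\alpha(x)+O(\lambda^2).
$$
Identity (\ref{key}) at $z=\mu_\alpha$, multiplied by $\lambda^2$, is
$S_\alpha(x)S_\alpha(y)=S_\alpha(xy)+\lambda S_\alpha(x\circ y)$.

{\bf a)} For small $\lambda$ the operator $S_\lambda$ is invertible by b),
and it carries $xy+\lambda\,x\circ y$ to the standard product. Hence the
associator of $xy+\lambda\,x\circ y$, a polynomial in $\lambda$, vanishes
identically. Its coefficient of $\lambda^2$ is the associator of $\circ$.

{\bf c)} The function $h=1-\lambda f$ tends to $1$ at infinity, has simple
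poles at the $km$ points $\eps^i\lambda_\beta$, and vanishes at the $km$
points $\eps^i\mu_\beta$. Therefore
\begin{equation}\label{h}
h(z)=\prod_s\frac{z^k-\mu_s^k}{z^k-\lambda_s^k}.
\end{equation}
The quotient $G_x/h$ vanishes at infinity, and its only possible poles are
simple ones at the points $\eps^i\mu_\beta$. By (\ref{sym}), its expansion
in partial fractions is
$$
\frac{G_x(z)}{h(z)}
=\sum_{i,\beta}\frac{G_x(\eps^i\mu_\beta)}
{h'(\eps^i\mu_\beta)\,(z-\eps^i\mu_\beta)}
=-\sum_{i,\beta}\frac{B^{-i}G_x(\mu_\beta)B^i}
{\lambda f'(\mu_\beta)\,(z-\eps^i\mu_\beta)} .
$$
Put $z=\lambda_\alpha$. The left-hand side becomes the ratio of the
residues, $-\lambda^{-1}(T-\lambda_\alpha)^{-1}x_\alpha$. On the right,
$G_x(\mu_\beta)=\lambda^{-1}(T-\mu_\beta)^{-1}y_\beta$, where
$y=S_\lambda(x)$. Multiplying on the left by $-\lambda(T-\lambda_\alpha)$,
we obtain the first formula in (\ref{L}). The second is its adjoint, since
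$\mbox{trace}\,(x_\alpha QB^{-i}y_\beta B^i)
=\mbox{trace}\,(B^ix_\alpha QB^{-i}y_\beta)$ for any matrix $Q$.

Finally, $h'(\mu_\beta)=-\lambda f'(\mu_\beta)$, and the residue of $h$ at
$\lambda_\alpha$ is $\lambda t_\alpha$. Computing both from (\ref{h}), we
find
$$
-\lambda f'(\mu_\beta)=
\frac{k\mu_\beta^{k-1}\prod_{s\ne\beta}(\mu_\beta^k-\mu_s^k)}
{\prod_s(\mu_\beta^k-\lambda_s^k)},\qquad
\lambda t_\alpha=\frac{\prod_s(\lambda_\alpha^k-\mu_s^k)}
{k\lambda_\alpha^{k-1}\prod_{s\ne\alpha}(\lambda_\alpha^k-\lambda_s^k)},
$$
which gives (\ref{prod}). $\blacksquare$

\medskip
{\bf Remark.} The associator is also polynomial in the $t_\beta$, so a)
remains true when some of them vanish. The proofs of c) and of the second
property in (\ref{dress}) apply to every $\lambda\ne0$ for which the
equation $f(z)=1/\lambda$ has $km$ distinct roots $\eps^i\mu_\beta$, none
of them an eigenvalue of $T$.

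\medskip
{\bf Remark.} Part c) corrects two misprints in the formula for
$(S_\lambda^{-1})^*(x)$ in the arXiv text of \cite[Proposition 3]{os2}.
First, that formula has $\lambda_s^k-\mu_\beta^k$ in place of
$\mu_\beta^k-\lambda_s^k$, which multiplies $L$ by $(-1)^m$. Second, it
has the shape $L_\alpha=\sum B^ix_\beta Q^i_{\alpha\beta}B^{-i}$, without
the transposition of $\alpha$ and $\beta$ that the adjoint requires. The
transposition matters already for $n=k=1$, $m=2$. There $S_\lambda^{-1}$
is the $2\times2$ matrix ${\bf 1}-\lambda R+O(\lambda^2)$, which is not
symmetric because $r^0_{12}\ne r^0_{21}$ in general. The same
transposition is needed in the explicit form of (\ref{top}) given there.

\section{Lax and zero-curvature representations.}

For the operator (\ref{R}), system (\ref{top}) reads
$$
\frac{dx_\alpha}{dt}=\Big[c_\alpha x_\alpha+x_\alpha c_\alpha
+{\sum}'\big(r^i_{\alpha\beta}B^{-i}x_\beta B^i
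+B^ix_\beta\,r^i_{\beta\alpha}B^{-i}\big),\ x_\alpha\Big].
$$
For $m=2$ there is also the hyperbolic system
\begin{equation}\label{chir}
u_t=[u,\,T_2(v)],\qquad v_\tau=[v,\,T_1(u)],
\end{equation}
where
$$
T_1(u)=R_2(u,0)=\sum_ir^i_{21}B^{-i}uB^i,\qquad
T_2(v)=R_1(0,v)=\sum_ir^i_{12}B^{-i}vB^i .
$$
The next statement is a case of the general results of \cite{gs2,gs1}. We
include a proof to keep the paper self-contained.

\medskip
{\bf Proposition 1.} {\it System (\ref{top}) is equivalent to the Lax
equation $dL/dt=[M,L]$, where $M=\lambda^{-1}S_\lambda(x)$ and $L$ is
given by (\ref{L}). System (\ref{chir}) is equivalent to}
$$
\big[\partial_\tau+\lambda^{-1}S_\lambda(u,0),\
\partial_t+\lambda^{-1}S_\lambda(0,v)\big]=0 .
$$

{\bf Proof.} From (\ref{mult}) and (\ref{dress}),
\begin{equation}\label{com}
[S_\lambda y,\,S_\lambda x]
=S_\lambda\Big([y,x]+\lambda\big([Ry,x]+[y,Rx]-R[y,x]\big)\Big).
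\end{equation}
For all $w$ we have $\langle L,S_\lambda w\rangle=\langle x,w\rangle$ and
$\langle x,[w,x]\rangle=0$. Hence, for all $y$,
$$
\langle[M,L],S_\lambda y\rangle=\langle L,[S_\lambda y,M]\rangle
=\langle x,\,[y,Rx]-R[y,x]\rangle=\langle[Rx+R^*x,\,x],\,y\rangle,
$$
while $\langle dL/dt,S_\lambda y\rangle=\langle dx/dt,y\rangle$. As
$S_\lambda$ is invertible, this proves the first claim.

Since $(u,0)$ and $(0,v)$ commute, (\ref{com}) shows that the commutator
in the second claim equals
$\lambda^{-1}S_\lambda\big([u,T_2(v)]-u_t,\ v_\tau-[v,T_1(u)]\big)$.
$\blacksquare$

\medskip
In particular, the functions $\sum_\beta\mbox{trace}\,(L_\beta^j)$,
$j\ge1$, and all their Taylor coefficients in $\lambda$ are first
integrals of (\ref{top}).

\section{Case of one matrix variable.}

For $m=1$ the paper \cite{os2} uses a different normalization. Suppose
that $A^k={\bf 1}$, $AT=\eps TA$ and $T^k-{\bf 1}$ is invertible, and put
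$$
B=\frac{\eps T-{\bf 1}}{T-{\bf 1}}\,A,\qquad C=\frac{T}{T-{\bf 1}},\qquad
\tilde R(x)=\sum_{i\ne0}\frac{1}{\eps^i-1}\,A^{-i}xB^i+Cx .
$$
Let $\mu$ be the root of
$\mu^k=\dfrac{2+(k+1)\lambda}{2-(k-1)\lambda}$ that equals $1$ at
$\lambda=0$.

\medskip
{\bf Proposition 2} (\cite[Proposition 1]{os2}). {\it The operator
$\tilde R$ defines a product compatible with the matrix one. The
corresponding operator (\ref{dress}), its inverse and the Lax operator are
$$
\tilde S_\lambda(x)=\sum_iP_i\,xB^i,\qquad
\tilde S_\lambda^{-1}(x)=\sum_iQ_i\,xB^i,\qquad L=\sum_iB^ix\,Q_i,
$$
where}
$$
P_i=\frac{\lambda}{\eps^i\mu-1}\cdot\frac{\mu T-{\bf 1}}{T-{\bf 1}}\,A^{-i},
\qquad
Q_i=\frac{(\mu^k-1)^2}{\lambda k^2\mu^{k-1}(\mu-\eps^i)}\cdot
\frac{\eps^{-i}T-{\bf 1}}{\eps^{-i}\mu T-{\bf 1}}\,A^{-i}.
$$

{\bf Proof.} We have $B=(T-{\bf 1})^{-1}A\,(T-{\bf 1})$. It follows that
$B^k={\bf 1}$, $BT=\eps TB$ and
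\begin{equation}\label{AB}
A^{-i}=\frac{T-{\bf 1}}{\eps^{-i}T-{\bf 1}}\,B^{-i}.
\end{equation}
Apply the Theorem with $m=\lambda_1=t_1=1$. Pairing $i$ with $-i$ gives
$\sum_{i\ne0}\eps^i/(\eps^i-1)=(k-1)/2$. So $c_1=C-\kappa$ with
$\kappa=(k+1)/2$, and $\tilde R=R+\kappa$ by (\ref{AB}). The pencil
defined by $\tilde R$ is therefore
$$
xy+\lambda\,(x\circ y+\kappa\,xy)=\frac{\lambda}{\nu}\,(xy+\nu\,x\circ y),
\qquad \nu=\frac{\lambda}{1+\kappa\lambda}.
$$
Thus $\tilde S_\lambda=(\lambda/\nu)\,S_\nu$ has the properties
(\ref{dress}) for $\tilde R$, and compatibility follows as in a). Here
$f(z)=k/(1-z^k)$, so that
$$
\mu_1(\nu)=\frac1\mu,\qquad
f'\Big(\frac1\mu\Big)=\frac{k^2\mu^{k+1}}{(\mu^k-1)^2}.
$$
Substituting these values and (\ref{AB}) into (\ref{S}) and (\ref{L}), we
obtain $P_i$ and $Q_i$. $\blacksquare$

\medskip
{\bf Remark.} The matrix $T$ can be dispensed with. Let $A,B,C$ be any
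matrices such that
$$
A^k=B^k={\bf 1},\qquad B-A=(\eps-1)\,CA,\qquad BC=\eps\,CA .
$$
For $k\ge2$ the last two equations follow from the relations for $BA^{-1}$
and $B^2A^{-1}$ imposed in \cite[Section 2]{os2}. For $k=2$ they hold for
any two involutions and $C=({\bf 1}-BA)/2$, which is the $\tilde A_3$ case
of \cite[Section 1]{os2}. Replace $T-z$ by $D(z)=z+(1-z)C$, and $G_x$ by
$\sum_i(\eps^i-z)^{-1}A^{-i}xB^i$. Then
$$
D(1)={\bf 1},\qquad D(\eps z)=\eps B^{-1}D(z)A,\qquad
G_x(\eps z)=\eps^{-1}A^{-1}G_x(z)B .
$$
Hence $D$ is invertible at the poles $\eps^i$, the function $F_x=DG_x$ has
the symmetry (\ref{sym}), and $F_x-fx$ takes the value
$\tilde R(x)-\kappa x$ at $z=1$. With these facts, the proofs of Lemma 2
and of the Theorem apply as they stand, except that $A^{-i}$ replaces
$B^{-i}$ in the partial fractions. So Proposition 2 remains true, with the
matrix factors of $P_i$ and $Q_i$ written as $KA^{-i}$ and $A^{-i}K^{-1}$,
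where $K={\bf 1}+(\mu-1)C$.

\section{Conclusion.}

The operators attached to the $\tilde A_{2k-1}$ family all come from the
single function $F_x$. Its finite parts at the poles of $f$ give $R$, its
values on a level set of $f$ give $S_\lambda$, and interpolation from that
level set gives $S_\lambda^{-1}$ and $L$. We have not considered the
classification results of \cite{os1} or the skew-symmetric reductions of
\cite{os2}. It would be interesting to know whether the products of the
$\tilde D$ and $\tilde E$-types admit a similar description, with the
cyclic group replaced by other finite groups acting on the Riemann sphere.

\end{document}
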